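\documentclass{amsart}

\usepackage{amssymb}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\def \C {\mathbb C}
\def \R {\mathbb R}
\def \T {\mathbb T}
\def \dd {\partial}
\def \ord {\operatorname{ord}}
\def \ini {\operatorname{in}}
\def \MV {\operatorname{MV}}
\def \area {\operatorname{area}}
\def \lcm {\operatorname{lcm}}

\title[Degrees of prolongation varieties]{Degrees of the prolongation varieties \\ of planar monomial systems}
\author{Claude}
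\date{Autonomous unpublished manuscript}
\subjclass[2020]{12H05, 14Q20, 26C10}
\keywords{Prolongation variety, geometric degree, quasi-polynomial, interlacing}

\begin{document}

\begin{abstract}
Pogudin asked whether the degree of the $k$-th prolongation variety of a polynomial dynamical system is a quasi-polynomial in $k$. Puddu recently confirmed this for the system $x'=y^2$, $y'=x^2$, and conjectured a formula for $x'=y^n$, $y'=x^n$. We prove his conjecture in a more general form: we compute the degrees of \emph{all} prolongation varieties of $x'=y^a$, $y'=x^b$, for arbitrary positive $a$ and $b$. We also show that the degree is eventually a quasi-polynomial for every system $x'=x^ry^u$, $y'=x^vy^s$ with $u\geq s$ and $v\geq r$, and we obtain exact formulas for families of systems with lower order terms. The main ingredient is an interlacing theorem for the derivatives of the two unknowns, in which zeros are allowed to have fractional multiplicities.
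\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A standard way to study a system of algebraic differential equations is to differentiate it several times and to regard the result as a system of polynomial equations. This produces a sequence of algebraic varieties, whose two basic invariants are the dimension and the degree. The first is well understood: by a theorem of Kolchin \cite[Chapter II]{Kolchin}, the dimension of the variety of $k$-jets of an irreducible differential variety is a polynomial in $k$ for $k$ large. The degree governs the cost of differential elimination, and it underlies the effective finiteness theorems of Hrushovski and Pillay \cite{HP} and of Binyamini \cite{Bin}. For the degree, however, the available results are mostly upper bounds.

Let us describe the objects in the case of the plane. Consider a system
$$\Sigma:\quad x'=F(x,y),\quad y'=G(x,y)$$
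with $F,G\in\C[x,y]$. Let $D=F\dd_x+G\dd_y$, and set $A_k=D^kx$ and $B_k=D^ky$. The \emph{$k$-th prolongation variety} of $\Sigma$ is the surface
$$V_k=\{(A_0,B_0,\dots,A_k,B_k)(x,y):\;(x,y)\in\C^2\}\subseteq\C^{2k+2}.$$
It is the variety defined by the equations of $\Sigma$ and their first $k-1$ derivatives. We denote its degree by $d_\Sigma(k)$.

\begin{example}
Let $\Sigma$ be $x'=y^3$, $y'=x^3$. Then $A_k$ and $B_k$ are homogeneous of degree $2k+1$, so B\'ezout's theorem gives $d_\Sigma(k)\leq(2k+1)^2$. Equality holds for $k=0$ and $k=1$. But $A_2=3x^3y^2$ and $B_2=3x^2y^3$ have common zeros on the line at infinity, and $d_\Sigma(2)$ turns out to be $17$ rather than $25$. Thus, to compute $d_\Sigma$, one has to locate the common zeros of $A_k$ and $B_k$ for every $k$.
\end{example}

Recall that a function of $k$ is a \emph{quasi-polynomial} of period $\lambda$ if it is given by a polynomial on each residue class modulo $\lambda$. The following appears in Pogudin's list of open problems \cite[Section 2, Question 7]{Pog}.

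\begin{question}\label{introquestion}
Is the degree of the $k$-th prolongation variety of a polynomial dynamical system always a quasi-polynomial in $k$?
\end{question}

Pogudin also proposed a formula for one particular system, and this formula was recently proved by Puddu \cite{Puddu}.

\begin{fact}\label{introfact}
If $\Sigma$ is $x'=y^2$, $y'=x^2$, then $d_\Sigma(k)=(k+1)^2-2$ when $k\equiv2 \pmod 3$, and $d_\Sigma(k)=(k+1)^2$ otherwise.
\end{fact}

In the same paper Puddu makes the following conjecture \cite[Conjecture 4.1]{Puddu}. (His variety $X_n^{(m)}$ is our $V_{m+1}$.)

\begin{conjecture}\label{introconj}
Let $n\geq2$ and let $\Sigma$ be $x'=y^n$, $y'=x^n$. Let $m\geq0$ and let $\mu\in\{0,\dots,n\}$ be the residue of $m$ modulo $n+1$. Then $\gcd(A_{m+1},B_{m+1})$ is $(xy)^{n-\mu}$ if $1\leq \mu\leq n-1$, and is $1$ otherwise. Moreover,
$$d_\Sigma(m+1)=((n-1)m+n)^2-2(n-1)\mu(n-\mu).$$
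\end{conjecture}

He checked the first assertion by computer for $n\leq100$ and $m\leq1000$. His proof of Fact \ref{introfact} is tied to the case $n=2$ in two ways. First, it treats the residues of $k$ modulo $3$ one at a time. Second, it requires the intersections at infinity to be transversal, and this fails for $n\geq3$. Lanciano \cite[Proposition 7.7]{Lan} has proved, for a much wider class of smooth systems, that one prolongation at most squares the degree; such a bound does not determine $d_\Sigma$.

The goal of this paper is to prove Conjecture \ref{introconj}, and to extend it in three directions. We give a closed formula for $d_\Sigma(k)$ when $\Sigma$ is $x'=y^a$, $y'=x^b$ (Theorem \ref{formula}). We show that $d_\Sigma(k)$ is a quasi-polynomial for large $k$ whenever $\Sigma$ has the form
\begin{equation}\label{system}
x'=x^ry^u,\quad y'=x^vy^s,\qquad\text{with } u\geq s\geq0 \text{ and } v\geq r\geq0
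\end{equation}
(Theorem \ref{quasi}). Finally, we allow terms of lower degree (Theorem \ref{lower}); for instance, Fact \ref{introfact} holds for every quadratic system whose leading part is $(y^2,x^2)$. We do not answer Question \ref{introquestion} in general, even for planar systems.

Two ideas are taken from \cite{Puddu}: to compute the degree from the intersections at infinity of two plane curves, and to exclude common zeros by showing that two families of real zeros interlace. Our proof of interlacing, in Section \ref{inter}, is different. We count the vanishing along the coordinate axes as zeros of \emph{fractional} multiplicity. With this convention each differentiation obeys the same rule, regardless of $k$ and of the exponents in \eqref{system}. The results on degrees are deduced in Section \ref{main}, and Section \ref{compu} contains examples and the treatment of lower order terms.

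\section{Notation and preliminaries}\label{pre}

In this section we fix our notation and collect the classical results that we need. We work over $\C$ and write $\T=(\C^*)^2$.

Let $S=(1,h_1,\dots,h_N)$ be a list of nonzero polynomials in $\C[x,y]$ that includes $x$ and $y$; repetitions are allowed. The map $(h_1,\dots,h_N)$ embeds $\C^2$ as a closed surface $V_S\subseteq\C^N$. A general affine subspace of codimension two meets $V_S$ transversally in $\deg V_S$ points and avoids any prescribed curve. An arbitrary one meets $V_S$ in at most $\deg V_S$ isolated points (see \cite{Heintz}). In particular, $\deg V_S$ depends only on the linear span of $S$.

Choose two members $f,g$ of the list other than $1$. After row reduction, the equations of a general subspace of codimension two restrict to
\begin{equation}\label{pair}
P=f+U,\qquad Q=g+W,
\end{equation}
where $U$ and $W$ are general linear combinations of the remaining members. Taking the prescribed curve to be the image of $xy=0$, we obtain the following.

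\begin{fact}\label{count}
The polynomials $P$ and $Q$ in \eqref{pair} have exactly $\deg V_S$ common zeros in $\C^2$. All of them are simple and lie in $\T$.
\end{fact}

For a nonzero $\omega\in\R^2$, let $\ini_\omega P$ be the sum of the terms of $P$ whose exponents have maximal scalar product with $\omega$. The mixed area of two convex polygons is
$$\MV(\Pi,\Pi')=\area(\Pi+\Pi')-\area(\Pi)-\area(\Pi').$$

\begin{theorem}[Bernstein's theorem \cite{Ber}]\label{Bernstein}
Let $P$ and $Q$ have Newton polygons $\Pi$ and $\Pi'$. Suppose that, for every $\omega\neq0$, the polynomials $\ini_\omega P$ and $\ini_\omega Q$ have no common zero in $\T$. Then $P$ and $Q$ have exactly $\MV(\Pi,\Pi')$ common zeros in $\T$, counted with multiplicity.
\end{theorem}

We will also use the following standard local computation.

\begin{lemma}\label{local}
Let $m,n,m',n'$ be positive integers with $mn'>m'n$, and let $U_1,\dots,U_4\in\C[\xi,\zeta]$ be nonzero at the origin. Then the curves
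$$\xi^mU_1+\zeta^nU_2=0\quad\text{ and }\quad\xi^{m'}U_3+\zeta^{n'}U_4=0$$
have intersection multiplicity $m'n$ at the origin.
\end{lemma}
\begin{proof}
Along each branch of the first curve we have $m\ord\xi=n\ord\zeta$, and hence $m'\ord\xi<n'\ord\zeta$. So the second equation has order $m'\ord\xi$ along that branch. The sum of $\ord\xi$ over all branches is the intersection multiplicity of the first curve with $\xi=0$, which is $n$.
\end{proof}

From now until the end of Section \ref{main}, $\Sigma$ is a system of the form \eqref{system}. Set
$$p=v-r+1,\qquad q=u-s+1,\qquad e=pq+q(r-1)+p(s-1).$$
Thus $p$ and $q$ are positive integers, and
\begin{equation}\label{monomial}
D(x^iy^j)=x^{i+r-1}y^{j+s-1}\,(i\,y^q+j\,x^p).
\end{equation}
We give $x$ the weight $q$ and $y$ the weight $p$, and we write $w(f)$ for the weight of a weighted homogeneous polynomial $f$. By \eqref{monomial}, the derivation $D$ raises weights by $e$. The largest power of $x$ dividing $f$ has exponent $\ord_xf$, and similarly for $y$.

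\begin{definition}
A \emph{positive form} is a nonconstant polynomial
$$f=x^iy^j\tilde f(x^p,y^q),$$
where $\tilde f$ is a binary form with nonnegative real coefficients that is divisible by neither of its two variables.
\end{definition}

\begin{lemma}\label{orders}
Suppose $e>0$. If $f$ is a positive form, then so is $Df$. Moreover,
$$\ord_xDf=\begin{cases}\ord_xf+r-1&\text{ if }\ord_xf>0,\\ p+r-1&\text{ if }\ord_xf=0,\end{cases}$$
and the same holds with $(y,s,q)$ in place of $(x,r,p)$.
\end{lemma}
\begin{proof}
Apply \eqref{monomial} to each term of $f$. There is no cancellation, so $Df\neq0$, and $Df$ is nonconstant because its weight is positive. The exponents of its terms differ by multiples of $(p,-q)$. Hence $Df$ is a positive form.

Let $x^iy^j$ be the monomial of $f$ with the least $i$. If $i>0$, it contributes the exponent $i+r-1$ of $x$, and no smaller exponent occurs. If $i=0$, then $j>0$ and it contributes the exponent $p+r-1$. In this case all other monomials of $f$ are divisible by $x^p$, so again no smaller exponent occurs.
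\end{proof}

In particular, when $e>0$, all the $A_k$ and $B_k$ are positive forms, with
\begin{equation}\label{weights}
w(A_k)=ek+q\quad\text{ and }\quad w(B_k)=ek+p.
\end{equation}

\section{An interlacing theorem with fractional multiplicities}\label{inter}

Throughout this section we assume $e>0$. Our aim is to prove the following.

\begin{theorem}\label{coprime}
Let $k\geq0$.
\begin{enumerate}
\item $A_k$ and $A_{k+1}$ have no common zero in $\T$.
\item If $(p,q)\neq(1,1)$, then $A_k$ and $B_k$ have no common zero in $\T$.
\end{enumerate}
\end{theorem}

\begin{remark}
The exception in (2) is necessary, since $A_k=B_k$ for $k\geq1$ when $p=q=1$. The proof below is a variant of V. A. Markov's classical lemma that differentiation preserves the interlacing of real-rooted polynomials (see \cite[Chapter 6]{RS}). Encoding interlacing by a step function, as in \eqref{integral} below, is a device familiar from the Markov moment problem \cite{KN}.
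\end{remark}

We begin by restricting to a single trajectory. For $z>1$ put
$$x(z)=(pz)^{1/p},\qquad y(z)=(q(z-1))^{1/q},$$
and for a polynomial $f$ let $\hat f(z)=f(x(z),y(z))$. Since $dx/dz=x^{1-p}$ and $dy/dz=y^{1-q}$, we have
\begin{equation}\label{restrict}
\widehat{Df}=x(z)^v\,y(z)^u\,\frac{d\hat f}{dz}.
\end{equation}

Let $f=x^iy^j\tilde f(x^p,y^q)$ be a positive form, and set $R_f(z)=\tilde f(pz,q(z-1))$. This polynomial does not vanish at $0$ or $1$. It has the same degree as $\tilde f$, because $\tilde f(p,q)>0$. Every point of the projective line other than $(p:q)$ can be written as $(pz:q(z-1))$. Therefore, \emph{if two positive forms $f$ and $g$ have a common zero in $\T$, then $R_f$ and $R_g$ have a common root}.

The logarithmic derivative of $\hat f$ is the rational function
$$L_f(z)=\frac{i/p}{z}+\frac{j/q}{z-1}+\frac{R_f'(z)}{R_f(z)}.$$
It vanishes at infinity, its poles are simple, and its residues are positive with sum $w(f)/pq$.

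\begin{definition}
A positive form $f$ is \emph{split} if all roots of $R_f$ are simple and lie in the interval $(0,1)$. In this case its \emph{counting function} $N_f:\R\to\R$ is defined by letting $N_f(\tau)$ be the sum of the residues of $L_f$ at the points of $(-\infty,\tau]$.
\end{definition}

Below, $[\,\cdot\,]$ equals $1$ if the enclosed statement is true and $0$ otherwise.

\begin{lemma}\label{step}
If $f$ is split, then so is $Df$, and the roots of $R_{Df}$ are exactly the zeros of $L_f$. Moreover, for all but finitely many $\tau\in(0,1)$,
$$N_{Df}(\tau)=N_f(\tau)+\frac vp-[L_f(\tau)>0].$$
\end{lemma}
\begin{proof}
Let $t_1<\dots<t_m$ be the poles of $L_f$. They lie in $[0,1]$, and $m\geq1$ since $w(f)>0$. As the residues are positive, $L_f$ is negative to the left of $t_1$, is positive to the right of $t_m$, and decreases from $+\infty$ to $-\infty$ between consecutive poles. Its numerator has degree $m-1$. So $L_f$ has one simple zero between any two consecutive poles, and no other complex zeros.

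Taking logarithmic derivatives in \eqref{restrict} gives the identity of rational functions
$$L_{Df}=\frac{v/p}{z}+\frac{u/q}{z-1}+L_f+\frac{L_f'}{L_f}.$$
We compare residues at points other than $0$ and $1$. At a root of $R_f$ the right-hand side has residue $1-1=0$. At a zero of $L_f$ it has residue $1$, and elsewhere it is regular. This proves the first assertion.

Now let $\tau$ be neither a zero nor a pole of $L_f$. The residues of $L_f'/L_f$ in $(-\infty,\tau]$ add up to the number of zeros minus the number of poles of $L_f$ in that interval. By the first paragraph, this number is $-1$ if $L_f(\tau)>0$ and is $0$ if $L_f(\tau)<0$. The formula follows.
\end{proof}

Since $x$ and $y$ are split, so are all the $A_k$ and $B_k$. Define
$$\Delta_k=N_{A_k}-N_{B_k}.$$
This is a right-continuous step function. By \eqref{weights},
\begin{equation}\label{outside}
\Delta_k(t)=0\;\text{ for }t<0,\qquad\Delta_k(t)=\frac1p-\frac1q\;\text{ for }t\geq1.
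\end{equation}
Interlacing is expressed by the following condition:
\begin{enumerate}
\item[($*_k$)] on the interval $[0,1)$, the function $\Delta_k$ takes no values other than $\frac1p$ and $\frac1p-1$.
\end{enumerate}

\begin{lemma}\label{sign}
Suppose that $(p,q)\neq(1,1)$ and that $(*_k)$ holds. Let $\tau\in(0,1)$ be a pole of neither $L_{A_k}$ nor $L_{B_k}$. Then
$$L_{A_k}(\tau)>L_{B_k}(\tau)\;\text{ if }\Delta_k(\tau)=\tfrac1p,\qquad L_{A_k}(\tau)<L_{B_k}(\tau)\;\text{ if }\Delta_k(\tau)=\tfrac1p-1.$$
\end{lemma}
\begin{proof}
For any real $t_0\neq\tau$, direct integration gives
$$\frac1{\tau-t_0}=\int_\R\frac{[t_0\leq\tau]-[t_0\leq t]}{(\tau-t)^2}\,dt.$$
Summing over the partial fractions of $L_{A_k}$ and $L_{B_k}$, we get
\begin{equation}\label{integral}
L_{A_k}(\tau)-L_{B_k}(\tau)=\int_\R\frac{\Delta_k(\tau)-\Delta_k(t)}{(\tau-t)^2}\,dt.
\end{equation}
By $(*_k)$ and \eqref{outside}, all values of $\Delta_k$ lie between $\frac1p-1$ and $\frac1p$.

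If $\Delta_k(\tau)=\frac1p$, the integrand is nonnegative, and it is positive for $t<0$. If $\Delta_k(\tau)=\frac1p-1$, the integrand is nonpositive. In that case it is negative for $t<0$ when $p>1$, and for $t\geq1$ when $q>1$.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{coprime}]
The roots of $R_{A_k}$ are poles of $L_{A_k}$. By Lemma \ref{step}, the roots of $R_{A_{k+1}}$ are zeros of $L_{A_k}$. This proves (1).

For (2), we first prove $(*_k)$ by induction on $k$. The function $\Delta_0$ equals $\frac1p$ on $[0,1)$. Assume $(*_k)$. By Lemma \ref{step}, for all but finitely many $\tau\in(0,1)$,
$$\Delta_{k+1}(\tau)-\Delta_k(\tau)=[L_{B_k}(\tau)>0]-[L_{A_k}(\tau)>0].$$
By Lemma \ref{sign}, the right-hand side is $0$ or $-1$ when $\Delta_k(\tau)=\frac1p$, and it is $0$ or $1$ when $\Delta_k(\tau)=\frac1p-1$. In both cases $\Delta_{k+1}(\tau)\in\{\frac1p,\frac1p-1\}$. Right-continuity extends this to all of $[0,1)$, so $(*_{k+1})$ holds.

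Statement (2) is clear for $k=0$. A common root of $R_{A_{k+1}}$ and $R_{B_{k+1}}$ would be, by Lemma \ref{step}, a point $\tau\in(0,1)$ with $L_{A_k}(\tau)=L_{B_k}(\tau)=0$. This contradicts Lemma \ref{sign}.
\end{proof}

\section{Main results on the degrees of prolongation varieties}\label{main}

We first explain how Theorem \ref{coprime} turns the degree into a mixed area. For a list $S$ of polynomials, let $\Pi(S)$ be the convex hull of all exponents that occur in its members. We write $S\setminus f$ for the list with the member $f$ deleted.

\begin{proposition}\label{mixed}
Let $S$ be a list of nonzero weighted homogeneous polynomials that includes $1$, $x$ and $y$. Let $f$ and $g$ be two nonconstant members such that $w(h)\leq w(g)\leq w(f)$ for every other member $h$. If $f$ and $g$ have no common zero in $\T$, then
$$\deg V_S=\MV(\Pi(S\setminus g),\Pi(S\setminus f)).$$
\end{proposition}
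\begin{proof}
Take $P$ and $Q$ as in \eqref{pair}. After rescaling, they are general linear combinations of $S\setminus g$ and $S\setminus f$, so their Newton polygons are $\Pi(S\setminus g)$ and $\Pi(S\setminus f)$. By Fact \ref{count}, it suffices to verify the hypothesis of Theorem \ref{Bernstein}. Only finitely many pairs of faces occur, so we may fix $\omega$, and we may assume that it is rational.

The polynomials $\ini_\omega P$ and $\ini_\omega Q$ are general linear combinations of the $\ini_\omega h$, where $h$ ranges over certain nonempty sublists $S_1$ and $S_2$ respectively. We claim that the $\ini_\omega h$, for $h\in S_1\cup S_2$, have no common zero in $\T$.
\begin{enumerate}
\item If $\omega$ is not proportional to $(q,p)$, every $\ini_\omega h$ is a monomial.
\item If $\omega$ is a negative multiple of $(q,p)$, then $1\in S_1$.
\item If $\omega$ is a positive multiple of $(q,p)$, then $f\in S_1$ and $g\in S_2$, and each of them is its own initial form.
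\end{enumerate}
This proves the claim.

Up to monomial factors, all these initial forms are Laurent polynomials in a single variable $t\in\C^*$. Let $Z$ be the finite set of common zeros of those coming from $S_2$. By the claim, a general $\ini_\omega P$ does not vanish on $Z$. It has finitely many zeros, and as these lie outside $Z$, a general $\ini_\omega Q$ vanishes at none of them.
\end{proof}

\begin{theorem}\label{quasi}
Let $\Sigma$ be a system of the form \eqref{system}. For all sufficiently large $k$, the function $d_\Sigma(k)$ agrees with a quasi-polynomial of degree at most two and period $\lcm(p,q)$.
\end{theorem}
\begin{proof}
If $e\leq0$, all the $A_k$ and $B_k$ lie in one finite-dimensional space. Their spans then stabilize, and $d_\Sigma(k)$ is eventually constant. So assume $e>0$ and $k\geq2$. By symmetry we may also assume $q\geq p$.

Let $S_k$ be the list consisting of $1$ and the $A_l,B_l$ with $l\leq k$. When $p=q=1$ we omit the $B_l$ with $l\geq1$, which does not change the span. Set $f=A_k$, and
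$$g=\begin{cases}A_{k-1}&\text{ if }p=q=1\text{ or }e<q-p,\\ B_k&\text{ otherwise.}\end{cases}$$
By \eqref{weights} and Theorem \ref{coprime}, Proposition \ref{mixed} applies. Hence
\begin{equation}\label{mv}
d_\Sigma(k)=\MV(\Pi(S_k\setminus g),\Pi(S_k\setminus f)).
\end{equation}

The Newton polygon of a positive form of weight $w$, with orders $i$ in $x$ and $j$ in $y$, is the segment with endpoints
$$\Big(i,\frac{w-qi}p\Big)\quad\text{ and }\quad\Big(\frac{w-pj}q,j\Big).$$
By Lemma \ref{orders}, for $l\geq1$ the sequences $\ord_xA_l$ and $\ord_xB_l$ have period $p$ if $r=0$, and are arithmetic progressions if $r\geq1$. The same holds for $\ord_y$, with $q$ and $s$. Let $\lambda=\lcm(p,q)$. It follows that, for $l\geq1$ in a fixed class modulo $\lambda$, the endpoints of the segments of $A_l$ and $B_l$ are affine functions of $l$. Consequently, the members with $\lambda<l<k-1-\lambda$ can be discarded without changing the polygons in \eqref{mv}.

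Now let $k$ range over a fixed class modulo $\lambda$. Each of the two polygons, and hence also their sum, is the convex hull of a fixed number of points whose coordinates are affine functions of $k$. The differences of these coordinates, and the oriented areas of the triangles on these points, are polynomials in $k$. Their signs are therefore eventually constant. So, for large $k$, the vertices of the hull are given by the same points in the same cyclic order. Its area is then a polynomial in $k$ of degree at most two, and the result follows from \eqref{mv}.
\end{proof}

When $r=s=0$ we can give a formula that is valid for every $k$.

\begin{theorem}\label{formula}
Let $a$ and $b$ be positive integers and let $\Sigma$ be $x'=y^a$, $y'=x^b$. For $k\geq0$, let $\rho\in\{0,\dots,b\}$ and $\sigma\in\{0,\dots,a\}$ be the residues of $-k$ modulo $b+1$ and $a+1$ respectively. Then, with $e=ab-1$,
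$$d_\Sigma(k)=\frac{(ek+a+1)(ek+b+1)}{(a+1)(b+1)}-\frac{e\,\rho(b-\rho)}{b+1}-\frac{e\,\sigma(a-\sigma)}{a+1}.$$
\end{theorem}
\begin{proof}
Here $p=b+1$ and $q=a+1$, and $e=pq-p-q$ agrees with our earlier notation. If $k=0$ or $a=b=1$, both sides equal $1$. So assume $k\geq1$ and $e>0$. By Lemma \ref{orders},
\begin{equation}\label{residues}
\ord_xA_l=(1-l)\bmod p,\qquad\ord_xB_l=(-l)\bmod p,
\end{equation}
where residues are taken in $\{0,\dots,p-1\}$. By \eqref{weights},
\begin{equation}\label{gaps}
w(A_l)-w(B_{l-1})=p(q-2)\geq0,\qquad w(B_l)-w(A_{l-1})=q(p-2)\geq0.
\end{equation}
The first difference vanishes only if $a=1$, and then $A_l=B_{l-1}$. The second vanishes only if $b=1$, and then $B_l=A_{l-1}$.

Take $P=A_k+U$ and $Q=B_k+W$ as in \eqref{pair}. By what we just saw, their parts of highest weight are nonzero multiples of $A_k$ and $B_k$. Substitute $x=\xi^q$ and $y=\eta^p$, and homogenize with a new variable $\zeta$. We obtain projective plane curves $\bar P=0$ and $\bar Q=0$, of degrees $ek+q$ and $ek+p$.

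The substitution is an unramified covering of $\T$ of degree $pq$. So, by Fact \ref{count}, the two curves have exactly $pq\,d_\Sigma(k)$ affine intersection points, all simple. By Theorem \ref{coprime}, they can meet on the line $\zeta=0$ only at $(0:1:0)$ and $(1:0:0)$. Let $I_x$ and $I_y$ be the intersection multiplicities at these two points. B\'ezout's theorem gives
\begin{equation}\label{bezout}
pq\,d_\Sigma(k)=(ek+q)(ek+p)-I_x-I_y.
\end{equation}
We claim that $I_x=qe\rho(b-\rho)$. We consider two cases.

\medskip

\noindent\underline{Case 1: $\rho=0$ or $\rho=b$.} By \eqref{residues}, one of $A_k$ and $B_k$ is not divisible by $x$. Hence $I_x=0$, as claimed.

\medskip

\noindent\underline{Case 2: $0<\rho<b$.} In this case $p\geq3$. Let $t=b-\rho$. Then $k\equiv t+1\pmod p$ and $2\leq t+1<p$, so $k\geq t+1$. By \eqref{residues},
\begin{align*}
\ord_xA_{k-i}&=\rho+1+i\quad\text{ for }0\leq i<t,\\
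\ord_xB_{k-i}&=\rho+i\qquad\quad\text{for }0\leq i\leq t,
\end{align*}
while $\ord_xA_{k-t}=0$. By \eqref{gaps}, every member of the list that does not appear in this display has weight at most $w(A_{k-t})$. Recall also that $B_k$ is not used in $U$, and $A_k$ is not used in $W$. Separating the displayed members from the others, we find that in the chart $\eta=1$
$$\bar P=\xi^{q(\rho+1)}U_1+\zeta^{te}U_2,\qquad\bar Q=\xi^{q\rho}U_3+\zeta^{te+p-q}U_4$$
for certain polynomials $U_i$. Here $te+p-q\geq q(p-2)>0$. The members $A_k$ and $B_k$ contribute nonzero constant terms to $U_1$ and $U_3$ respectively, and $A_{k-t}$ contributes nonzero constant terms to $U_2$ and $U_4$. As the coefficients of $U$ and $W$ are general, no $U_i$ vanishes at the origin.

To apply Lemma \ref{local} we need $(\rho+1)(te+p-q)>\rho te$, that is,
$$te>(\rho+1)(q-p).$$
This is clear if $q\leq p$. If $q>p$, then
$$te-(\rho+1)(q-p)\geq e-(p-1)(q-p)=p(p-2)>0.$$
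The lemma now gives $I_x=q\rho\cdot te$, as claimed.

\medskip

By symmetry, $I_y=pe\sigma(a-\sigma)$. Substituting both values in \eqref{bezout} completes the proof.
\end{proof}

\begin{corollary}\label{conjproof}
Conjecture \ref{introconj} holds.
\end{corollary}
\begin{proof}
Take $a=b=n$ and $k=m+1$. Then $\rho=\sigma=n-\mu$ and $e=(n-1)(n+1)$, and Theorem \ref{formula} becomes the conjectured formula for the degree. By Theorem \ref{coprime}, $\gcd(A_k,B_k)$ is a monomial. By \eqref{residues}, the exponent of $x$ in this monomial is $\rho$ if $\rho<n$, and is $0$ if $\rho=n$. By symmetry the same holds for $y$.
\end{proof}

\section{Some computations}\label{compu}

In this section we evaluate the formula in a few cases, and then use it to study systems that are not monomial.

\subsection{Small exponents}
Theorem \ref{formula} gives the following values of $d_\Sigma(k)$ for the system $x'=y^a$, $y'=x^b$:
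$$\begin{array}{c|ccccccc}
(a,b)&k=0&1&2&3&4&5&6\\ \hline
(2,1)&1&2&3&5&7&9&12\\
(2,2)&1&4&7&16&25&34&49\\
(3,2)&1&6&11&26&46&66&91\\
(3,3)&1&9&17&41&81&121&161
\end{array}$$
The first row corresponds to the equation $y''=y^2$, for which
$$d_\Sigma(k)=\left\lfloor\frac{(k+2)(k+3)}6\right\rfloor.$$
The second row is Fact \ref{introfact}.

\subsection{Terms of lower degree}
Fix $n\geq2$, and let $\Sigma$ now be a system
\begin{equation}\label{perturbed}
x'=y^n+F_1(x,y),\quad y'=x^n+G_1(x,y),\qquad\text{with }\deg F_1,\ \deg G_1<n.
\end{equation}
For $k\geq1$ set $\delta=(n-1)k+1$ and $\rho=(-k)\bmod(n+1)$. Let $\rho^*=\rho$ if $\rho<n$, and $\rho^*=0$ if $\rho=n$.

\begin{theorem}\label{lower}
For every system \eqref{perturbed} and every $k\geq1$,
$$\delta^2-2(n-1)\rho(n-\rho)\;\leq\; d_\Sigma(k)\;\leq\;\delta^2-2\rho^*.$$
Furthermore, suppose that every monomial of degree $n-1$ has a positive real coefficient in both $F_1$ and $G_1$. Then the upper bound is attained for all $k$; in particular, $d_\Sigma$ is a quasi-polynomial.
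\end{theorem}
\begin{proof}
For $\varepsilon\in\C$, let $\Sigma_\varepsilon$ be the system \eqref{perturbed} with $F_1$ and $G_1$ replaced by $\varepsilon^nF_1(x/\varepsilon,y/\varepsilon)$ and $\varepsilon^nG_1(x/\varepsilon,y/\varepsilon)$. These are polynomials in $\varepsilon$ that vanish at $\varepsilon=0$. For $\varepsilon\neq0$, the system $\Sigma_\varepsilon$ is obtained from $\Sigma$ by rescaling $x$, $y$ and the derivation, so $d_{\Sigma_\varepsilon}=d_\Sigma$. Choose a subspace of codimension two that meets the $k$-th prolongation variety of $\Sigma_0$ transversally in $d_{\Sigma_0}(k)$ points. By the implicit function theorem, these transversal intersections persist for small $\varepsilon$. Hence $d_\Sigma(k)\geq d_{\Sigma_0}(k)$, and Theorem \ref{formula} gives the lower bound.

Let $D_0=y^n\dd_x+x^n\dd_y$, and take $P=A_k+U$ and $Q=B_k+W$ as in \eqref{pair} for the system $\Sigma$. Both have degree $\delta$, with leading forms $D_0^kx$ and $D_0^ky$. Homogenize them with a variable $\zeta$. By Theorem \ref{coprime}, the resulting curves $\bar P=0$ and $\bar Q=0$ can meet at infinity only at $(0:1:0)$ and $(1:0:0)$. So
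$$d_\Sigma(k)=\delta^2-J_x-J_y,$$
where $J_x$ and $J_y$ are the multiplicities at these points. If $\rho\in\{0,n\}$, both vanish by \eqref{residues}, and we are done. Assume $0<\rho<n$. By \eqref{residues}, in the chart $y=1$ we have
$$\bar P=x^{\rho+1}U_1+\zeta U_2,\qquad\bar Q=x^\rho U_3+\zeta U_4,$$
with $U_1$ and $U_3$ nonzero at the origin. Both polynomials lie in the ideal $(x^\rho,\zeta)$, so $J_x\geq\rho$. Similarly $J_y\geq\rho$, and this proves the upper bound.

For the ``furthermore'' clause it suffices, by symmetry, to show that $J_x=\rho$. Let $D_1$ be the part of $F_1\dd_x+G_1\dd_y$ whose coefficients have degree $n-1$. The homogeneous component of degree $\delta-1$ of $A_k$ is
$$E=\sum_{i=0}^{k-1}D_0^{\,k-1-i}D_1D_0^{\,i}x,$$
and every summand has nonnegative coefficients. Let $t=n-\rho$, so that $k\equiv t+1\pmod{n+1}$ and $k\geq t+1\geq2$. The term $x^{t-1}y^{n-t}\dd_y$ of $D_1$ contributes to the summand with $i=1$ a positive multiple of
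$$D_0^{\,k-2}(x^{t-1}y^{2n-1-t}).$$
By Lemma \ref{orders}, the order in $x$ of this polynomial is $(t-1-(k-2))\bmod(n+1)=0$. So $y^{\delta-1}$ occurs in $E$, and hence in $P$ for general $U$. This means that $U_2$ is nonzero at the origin. Therefore the curve $\bar P=0$ is smooth there, with local parameter $x$, and $\zeta$ vanishes on it to order $\rho+1$. It follows that $\bar Q$ vanishes on it to order exactly $\rho$.
\end{proof}

For $n=2$ the two bounds coincide, so no positivity assumption is needed.

\begin{corollary}
The formula of Fact \ref{introfact} holds for every system $x'=y^2+F_1$, $y'=x^2+G_1$ in which $F_1$ and $G_1$ have degree at most one.
\end{corollary}

The argument of Section \ref{inter} needs the residues of $L_f$ to be positive, and this is where the inequalities in \eqref{system} are used. We close with the first case that is left open.

\begin{question}
Does Theorem \ref{quasi} hold, with a suitable period, for the systems $x'=x^ry^u$, $y'=x^vy^s$ with $u<s$ or $v<r$?
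\end{question}

\begin{thebibliography}{10}

\bibitem{Ber}
D. N. Bernstein.
\newblock The number of roots of a system of equations.
\newblock {\em Functional Analysis and its Applications}, 9:183--185, 1975.

\bibitem{Bin}
G. Binyamini.
\newblock Bezout-type theorems for differential fields.
\newblock {\em Compositio Mathematica}, 153(4):867--888, 2017.

\bibitem{Heintz}
J. Heintz.
\newblock Definability and fast quantifier elimination in algebraically closed fields.
\newblock {\em Theoretical Computer Science}, 24:239--277, 1983.

\bibitem{HP}
E. Hrushovski and A. Pillay.
\newblock Effective bounds for the number of transcendental points on subvarieties of semi-abelian varieties.
\newblock {\em American Journal of Mathematics}, 122(3):439--450, 2000.

\bibitem{Kolchin}
E. R. Kolchin.
\newblock {\em Differential Algebra and Algebraic Groups}.
\newblock Academic Press, 1973.

\bibitem{KN}
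M. G. Krein and A. A. Nudelman.
\newblock {\em The Markov Moment Problem and Extremal Problems}.
\newblock American Mathematical Society, 1977.

\bibitem{Lan}
L. Lanciano.
\newblock Degrees and directional defects of embedded algebraic vector bundles.
\newblock Preprint, arXiv:2609.27047, 2026.

\bibitem{Pog}
G. Pogudin.
\newblock Some open problems in differential algebra.
\newblock Note, January 2025. \url{https://www.lix.polytechnique.fr/~pogudin/files/da_problems.pdf}

\bibitem{Puddu}
M. Puddu.
\newblock On the geometric degree of the prolongation varieties of the differential system $x_1'=x_2^2$, $x_2'=x_1^2$.
\newblock Preprint, arXiv:2611.06638, 2026.

\bibitem{RS}
Q. I. Rahman and G. Schmeisser.
\newblock {\em Analytic Theory of Polynomials}.
\newblock Oxford University Press, 2002.

\end{thebibliography}

\end{document}
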